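# Snapshot certification of a pinned Laughlin quasihole with any number of particles

Claude

*Autonomous unpublished manuscript*

Motivated by a proposal to detect a quasihole of two or three lattice bosons through its density profile [arXiv:2309.00604], we show that density measurements can certify this state for every particle number $N$. The average density is insufficient for this purpose. However, a function of the atomic positions in a single snapshot bounds the many-body infidelity of any lowest-Landau-level state, and $O(N\varepsilon^{-2}\ln^4(N/\varepsilon))$ snapshots certify a fidelity $1-\varepsilon$. We also prove that, in the lowest Landau level, the quasihole is the exact ground state up to a critical trap strength of order $1/N$. For the Hofstadter-Bose-Hubbard model, we derive the phase boundary in the limit of small flux $\phi$. It scales as $\phi^2/[N\ln(1/\phi)]$, independently of the interaction and pinning strengths.

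*Introduction.—* Fractional quantum Hall states [1] of a few ultracold atoms can now be prepared and imaged atom by atom [2]. A natural next step is to pin a quasihole with a focused laser beam [3]. Umucalılar [4] proposed a minimal lattice setup consisting of a single repulsive site and a harmonic trap. By exact diagonalization for $N=2,3$, he located the quasihole regime and found that it is signalled by the mean-square-radius and the density depletion.

Other studies of such density signatures are also numerical [5], and snapshots have been used to reconstruct quasihole geometry once the Laughlin form is assumed [6]. These works show what a quasihole looks like, but they do not show that a state passing the test is a quasihole. Quantum optics has efficient tests of the latter kind, designed for targets such as Gaussian transforms of product states [7]. Meanwhile, size-independent Laughlin gaps have been proved for fermions [8] and for unpinned bosons [9], along with stability of the fermionic gap on the sphere [10].

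In this work we give a test based only on position snapshots that certifies the quasihole for arbitrary $N$, with a nearly linear number of shots. We also determine when the setup of Ref. [4] creates this state. All results are analytical, and the longer proofs are in the Supplemental Material.

*The Model.—* We consider the Hamiltonian of Ref. [4] on the infinite square lattice with spacing $a$ and flux $\phi$ per plaquette:

$$H=-t\sum_{\langle ij\rangle}\big(e^{i2\pi\phi_{ij}}c_i^\dagger c_j+{\rm h.c.}\big)+\frac U2\sum_in_i(n_i-1)+Vn_0+\Omega\sum_ir_i^2n_i.\tag{1}$$

We use the symmetric gauge and the coordinate $z=(x+iy)/(\sqrt2\ell_B)$, where $\ell_B=a/\sqrt{2\pi\phi}$. States of $N\ge2$ bosons in the continuum lowest Landau level (LLL) are symmetric holomorphic functions, with the measure $\prod_ie^{-|z_i|^2}d^2z_i/\pi$.

Let $b_k$ annihilate the orbital $z^k/\sqrt{k!}$, and set $\nu_k=b_k^\dagger b_k$ and $L=\sum_kk\nu_k$. The LLL counterpart of Eq. (1) is

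$$H_{\rm LLL}=gK+v\nu_0+\omega L,\qquad K=\sum_{i<j}P_{ij},\tag{2}$$

where $P_{ij}$ projects a pair onto zero relative angular momentum. The Laughlin and quasihole states are

$$\Psi_{\rm L}\propto\prod_{i<j}z_{ij}^2,\qquad\Psi\propto\Big(\prod_iz_i\Big)\Psi_{\rm L},\qquad z_{ij}=z_i-z_j,\tag{3}$$

with $L=N(N-1)$ and $L=N^2$, respectively.

The zero modes of $K$ are the multiples of $\Psi_{\rm L}$ by symmetric holomorphic functions. Those of $K+\nu_0$ are the corresponding multiples of $\Psi$. We denote the projectors onto these spaces by $\Pi_Z$ and $\Pi_0$. The only state in the range of $\Pi_0$ with $L\le N^2$ is $\Psi$. The fidelity $\mathcal F=\langle\Psi|\rho|\Psi\rangle$ of a state $\rho$ therefore obeys

$$1-\mathcal F\le{\rm Prob}(L>N^2)+\langle1-\Pi_0\rangle.\tag{4}$$

Below, $C$ and $c$ are positive constants independent of $N$, whose values may change from line to line.

*Mean-square-radius and Force Balance.—* The indicators of Ref. [4] are the ratio $\mathcal R=\langle r^2\rangle_{V=0}/\langle r^2\rangle_{V\ne0}$, ideally $N/(N+1)$, and the maximal depletion $\Delta n$. Both depend only on the average density, which does not determine the state.

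For example, the two-atom quasihole $z_1z_2(z_1-z_2)^2$ has weights $3/7$ and $4/7$ on the orbital pairs $(1,3)$ and $(2,2)$. The state $z_1z_2(z_1+z_2)^2$ differs only in their relative sign. It has exactly the same density, but $\mathcal F=1/49$.

Individual snapshots contain more information. In Laughlin's plasma analogy [1], the net force on atom $i$ is, up to a factor and complex conjugation,

$$\xi_i=\bar z_i-\frac1{z_i}-\sum_{j\ne i}\frac2{z_{ij}}.$$

From each snapshot we compute

$$w=\sum_i|\xi_i|^2-N,\qquad d=\min\Big\{\min_i|z_i|,\ \min_{i<j}|z_{ij}|\Big\}.\tag{5}$$

Choose a length $\delta$ with $\delta^2\le1/(2N)$, and put $\lambda=\ln\delta^{-2}$ and $\Lambda=\lambda/\delta^2$. Call a snapshot *regular* if $d\ge2\delta$ and $w\le\Lambda$. Our observable is

$$W=\begin{cases}A\lambda\,(w+w^2/\Lambda)&\text{for a regular snapshot},\\A^2\lambda\Lambda&\text{otherwise},\end{cases}\tag{6}$$

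where $A$ is a sufficiently large universal constant.

The reason $w$ is useful is that the map $f\mapsto(\Psi/\bar\Psi)\bar f$ leaves snapshots unchanged and reflects $L$ about $N^2$. Apart from cutoffs, $\langle w\rangle$ is the kinetic energy of the reflected state above the LLL. If this is small and close encounters are rare, both states are nearly pinned zero modes. Both then have $L\ge N^2$, which forces $L=N^2$.

This map combines the singular gauge transformation of Ref. [11] with complex conjugation. Related ideas appear in score matching and in stable phase retrieval [12].

*Analytical Results.—* Our main result is the following.

**Theorem 1.** *For all $N\ge2$ and $\delta^2\le1/(2N)$:*

*(i) Every $N$-boson LLL state, pure or mixed, satisfies*

$$1-\mathcal F\le\langle W\rangle,\qquad\langle W^2\rangle\le C\lambda\Lambda\langle W\rangle.\tag{7}$$

*(ii) The quasihole state satisfies $\langle W\rangle\le CN\lambda^2\delta^2$.*

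*(iii) A state with weight $p$ outside the LLL satisfies $1-\mathcal F\le2\langle W\rangle+C\lambda\Lambda p$.*

To obtain a test, fix $0<\varepsilon<1$ and take $\delta^2=c\varepsilon/[N\ln^2(N/\varepsilon)]$, so that $\langle W\rangle\le\varepsilon/4$ in the quasihole state. Average $W$ over $n$ independent preparations and accept if the result is at most $\varepsilon/2$.

By Eq. (7) and Chebyshev's inequality, the probability of rejecting $\Psi$ is at most $C\lambda\Lambda/(n\varepsilon)$. The same bound holds for accepting any LLL state with $\mathcal F\le1-\varepsilon$. Both errors are thus below any fixed level once

$$n\ge C\,N\,\varepsilon^{-2}\ln^4(N/\varepsilon).\tag{8}$$

Nothing is assumed about the Hamiltonian or the temperature. Some knowledge of the Landau-level population is unavoidable, since $\bar\Psi$ has the same snapshots as $\Psi$.

Theorem 1 uses the first of two operator inequalities, which hold in the LLL for every $N$:

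$$1-\Pi_0\le C(1-\Pi_Z+\nu_0)\le C'(K+\nu_0),\tag{9}$$

$$N(N-1)-L\le CNK.\tag{10}$$

Since $\Pi_0=0$ for $L<N^2$, they combine to give

$$\max(N^2-L,0)\le CN(K+\nu_0).\tag{11}$$

These inequalities also show how to complete the radius signature of Ref. [4]. Using $N\langle r^2\rangle=2\ell_B^2(\langle L\rangle+N)$ and Eq. (11) in Eq. (4), we find

$$1-\mathcal F\le N\left[\frac{\langle r^2\rangle}{2\ell_B^2}-(N+1)\right]+CN\langle K+\nu_0\rangle.\tag{12}$$

Here $\langle\nu_0\rangle/2\pi\ell_B^2$ is the central density, and $\langle K\rangle/2\pi\ell_B^2$ is the integrated pair density at coincidence. Inserting $\Psi_{\rm L}$ shows that the factor $N$ in the last term is necessary.

We now turn to the creation of the state.

**Theorem 2.** *For $g,v>0$ and every $N\ge2$, there is a threshold $\omega_c$ with*

$$\frac{c\min(g,v)}N\le\omega_c\le\frac{\min(18g,v)}N.\tag{13}$$

*For $0<\omega<\omega_c$, the unique ground state of $H_{\rm LLL}$ is $\Psi$. For $\omega>\omega_c$, all ground states are orthogonal to $\Psi$.*

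*Proof.* Let $E_L$ be the lowest eigenvalue of $gK+v\nu_0$ at angular momentum $L$. Then $\omega_c=\min_{L<N^2}E_L/(N^2-L)$, and Eq. (11) gives the lower bound. The trial state $\Psi_{\rm L}$ has $\langle\nu_0\rangle\le1$, so $\omega_c\le v/N$.

For the remaining bound, note that every monomial in a zero mode has degree at least $n(n-1)$ in any $n$ variables. Hence *a zero mode has at most $k+1$ atoms in the orbitals $0,\dots,k$*. Now apply $b_1^\dagger$ to the $(N-1)$-atom state $\prod_iz_i^2\prod_{i<j}z_{ij}^2$. The result has $\nu_0=0$, $L=N^2-(N-1)$, and

$$\langle K\rangle=\sum_{k\ge2}(k+1)2^{-k}\langle\nu_k\rangle\le9.$$

Thus $\omega_c\le9g/(N-1)\le18g/N$. ∎

For $N=2$ we have $E_0=g+2v$ and $E_1=g+v$. At $L=2,3$, the operators $K$ and $\nu_0$ are rank-one projectors in a two-dimensional space, with squared overlap $2^{1-L}$. The minimum occurs at $L=2$ and gives

$$\omega_c=\tfrac14\Big(g+v-\sqrt{g^2+v^2}\Big).\tag{14}$$

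On the lattice, Landau-level mixing renormalizes both couplings to $4\pi\phi t/\ln(1/\phi)$ at leading order. An analogous logarithm is known for continuum interactions [13]. Let $\kappa_N$ be the threshold at $g=v=1$, so that $c/N\le\kappa_N\le1/N$ and $\kappa_2=(2-\sqrt2)/4$.

**Theorem 3.** *Fix $N\ge2$, $U,V\in(0,\infty]$ and $\kappa>0$, and let $\phi\to0$ with*

$$\frac{\Omega a^2}t=\frac{4\pi^2\kappa\,\phi^2}{\ln(1/\phi)}.\tag{15}$$

*The overlap of the ground state of Eq. (1) with the quasihole state tends to $1$ if $\kappa<\kappa_N$ and to $0$ if $\kappa>\kappa_N$. For $\kappa<c/N$, the ground state at $V=0$ tends to $\Psi_{\rm L}$, and $\mathcal R\to N/(N+1)$.*

Since $W$ is bounded and continuous almost everywhere, the lattice ground state passes the snapshot test for $\kappa<\kappa_N$ and small enough $\phi$. Equation (15) agrees qualitatively with two numerical observations of Ref. [4]: the boundary rises with $\phi$, and it saturates as $V$ grows.

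*Conclusion.—* We have extended the few-particle signatures of a pinned quasihole to a fidelity certificate valid for every $N$, and found the scaling of the trap strength below which the state is created. Two limitations remain. The universal constants from our proofs are large, so Eq. (8) establishes a scaling and does not give a practical shot count. Also, Theorem 3 is asymptotic at fixed $N$, and we expect sizable logarithmic corrections at $\phi\sim0.1$. Improving both would bring the test closer to present experiments.

## References

[1] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[2] J. Léonard *et al.*, Nature **619**, 495 (2023); P. Lunt *et al.*, arXiv:2402.14814; J. Kwan *et al.*, arXiv:2606.12409.

[3] B. Paredes, P. Fedichev, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **87**, 010402 (2001).

[4] R. O. Umucalılar, arXiv:2309.00604.

[5] B. Wang, X.-Y. Dong, and A. Eckardt, SciPost Phys. **12**, 095 (2022); B. Wang *et al.*, arXiv:2608.06233; U. C. Turhan, A. L. Subaşı, and R. O. Umucalılar, arXiv:2608.10747.

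[6] K. Kumar, arXiv:2608.22384.

[7] L. Aolita, C. Gogolin, M. Kliesch, and J. Eisert, arXiv:1407.4817; U. Chabaud, F. Grosshans, E. Kashefi, and D. Markham, arXiv:2006.03520.

[8] M. G. Scheer and E. Khalaf, arXiv:2610.18854; OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, github.com/openai/math (2026).

[9] A. Seidel and X. Tang, arXiv:2612.41373, Sec. I, and references therein.

[10] OpenAI, *Uniform Stability of the Spherical Laughlin Gap*, github.com/openai/math (2026).

[11] S. M. Girvin and A. H. MacDonald, Phys. Rev. Lett. **58**, 1252 (1987).

[12] A. Hyvärinen, J. Mach. Learn. Res. **6**, 695 (2005); P. Grohs and M. Rathmair, Commun. Pure Appl. Math. **72**, 981 (2019).

[13] R. Seiringer and J. Yngvason, arXiv:2001.07144.

[14] C. Béguin, A. Valette, and A. Żuk, J. Geom. Phys. **21**, 337 (1997).

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010), Sec. 4.4.

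# Supplemental Material

Sections I and II collect tools, Secs. III and IV prove Eqs. (9) and (10), and Secs. V and VI prove Theorems 1 and 3.

## I. Energy gap in the absence of pinning

For a real function with $F(k)=F(l-k)$, define

$$B_l[F]=\frac1{\sqrt2}\sum_{k=0}^l\sqrt{2^{-l}\binom lk}\,F(k)\,b_kb_{l-k},\qquad B_l=B_l[1].$$

Then $K=\sum_lB_l^\dagger B_l$. We also use

$$b(z)=e^{-|z|^2/2}\sum_k\frac{z^kb_k}{\sqrt{k!}},\qquad\nu(z)=b(z)^\dagger b(z),\qquad h(z)=\tfrac12\nu(z)[\nu(z)-1].$$

The one- and two-point densities of $f$ are $\|b(z)f\|^2/\pi$ and $\|b(z)b(z')f\|^2/\pi^2$. Three elementary bounds are

$$\nu(z)\le1+h(z),\qquad h(z)\le K,\qquad\|b(z)b(z')f\|^2\le2\langle1+h(z)+h(z')\rangle_f.\tag{S1}$$

The first holds because $\nu$ has integer spectrum. The second follows by Cauchy-Schwarz from

$$\frac{b(z)^2}{\sqrt2}=e^{-|z|^2}\sum_l\frac{(\sqrt2z)^l}{\sqrt{l!}}B_l.\tag{S2}$$

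For the third, one commutation and Cauchy-Schwarz bound the left side by $\frac12\langle\nu^2+\nu+\nu'^2+\nu'\rangle$, where $\nu'=\nu(z')$. We then use $\frac12(\nu^2+\nu)\le1+2h$.

Let $B^\alpha$ be $B_9$ magnetically translated to $\alpha$, and let $d\alpha=2d^2\alpha/\pi$. The translates resolve the identity for the pair's center of mass. Hence $\int B^{\alpha\dagger}XB^\alpha d\alpha=\sum_lB_l^\dagger XB_l$ for any $X$.

The next lemma is a local form of the gap inequality of Seidel and Tang [9]. The method and both families of inequalities in the proof are theirs. We supply explicit coefficients because we need the local form.

**Lemma 1.** *With $\gamma=1/168$,*

$$K^2\ge\gamma K+\sum_lB_l^\dagger KB_l-\frac5{24}\int B^{\alpha\dagger}h(\alpha)B^\alpha d\alpha\ge\gamma K+\frac{19}{24}\sum_lB_l^\dagger KB_l.\tag{S3}$$

*In particular, $K\ge\gamma(1-\Pi_Z)$.*

*Proof.* Put $\Phi=\binom N2^{1/2}P_{12}f$ and $x=z_{12}/\sqrt2$. For $j\ge3$, let $m_j$ count the quanta in the coordinate $y_j=(2z_j-z_1-z_2)/\sqrt6$.

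Exchanging atoms $1$ and $j$ sends $x\to(x+\sqrt3y_j)/2$ and $y_j\to(\sqrt3x-y_j)/2$. This conserves the degree, and its diagonal element in the state $x^ry_j^m$ is

$$p_r(m)=2^{-r-m}\sum_k\binom rk\binom mk3^k(-1)^{m-k}.$$

Sorting the terms of $K^2$ into equal, overlapping and disjoint pairs gives

$$\langle K^2\rangle_f=\Big\langle1+2\sum_jp_0(m_j)\Big\rangle_\Phi+\sum_l\langle B_l^\dagger KB_l\rangle_f.\tag{S4}$$

The symmetrizer of atoms $1,3,\dots,N$ is nonnegative. Its expectation in $x^r\Phi$ yields

$$\Big\langle1+\sum_jp_r(m_j)\Big\rangle_\Phi\ge0.\tag{S5}$$

Expanding $\sum_rs^rp_r(m)=2(2s-1)^m/(2-s)^{m+1}$ about $s=1/2$ gives

$$\sum_r2^{-r}\binom rkp_r(m)=\frac43\,3^{-k}2^m\binom km.$$

We also have $\sum_r2^{-r}\binom rk=2$. Now take

$$q(r)=\frac{(r-1)(r-7)(r-8)(r+8)}{224}=\frac1{56}\left[-112+112r-37\binom r2-3\binom r3+6\binom r4\right].$$

This is nonnegative at integers $r\ge1$, and $q(0)=-2$. Summing Eq. (S5) over $r\ge1$ with weights $2^{-r}q(r)$ gives

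$$\Big\langle\frac{11}{14}+\sum_j[2p_0(m_j)+e(m_j)]\Big\rangle_\Phi\ge0.\tag{S6}$$

Here $567e(m)=-1064,\,785,\,-216,\,20,\,16$ for $m=0,\dots,4$, and $e(m)=0$ otherwise.

The value $m_j=1$ is absent from $\Phi$, because three bosons have no state of relative angular momentum one. For $m\ne1$,

$$e(m)\le\frac5{24}\beta(m),\qquad\beta(m)=\frac23\binom9m\frac{2^{9-m}}{3^9},$$

as one checks from $3^9\beta(3)=3584$ and $3^9\beta(4)=2688$.

Consider a pair with nine center-of-mass quanta and a third atom in orbital $0$. Each quantum lies in $y_j$ with probability $1/3$. Integrating this projector over translations with $d\alpha$ traces out the three-atom center of mass with a factor $2/3$, and so gives $\beta(m_j)$. Therefore

$$\Big\langle\sum_j\beta(m_j)\Big\rangle_\Phi=\int\langle\nu(\alpha)\rangle_{B^\alpha f}\,d\alpha\le\langle K\rangle_f+\int\langle h(\alpha)\rangle_{B^\alpha f}\,d\alpha.$$

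Insert this and Eq. (S6) in Eq. (S4), and use $1-\frac{11}{14}-\frac5{24}=\gamma$. The second inequality in Eq. (S3) follows from $h\le K$. ∎

## II. Slowly varying orbital weights

For an integer $M\ge1$, let $\theta(x)=(1+x/M)^{-2}$ and $K_\theta=\sum_l\theta(l)B_l^\dagger B_l$. Then

$$\int\theta(|z|^2)[1+h(z)]\frac{d^2z}\pi\le C(M+K_\theta),\qquad\sum_k\theta(k)\nu_k\le C(M+K_\theta).\tag{S7}$$

Indeed, by Eq. (S2), the coefficient of $B_l^\dagger B_l$ in the integral is $\int_0^\infty\theta(s)e^{-2s}(2s)^l\,ds/l!\le C\theta(l)$. The second bound follows from the first and Eq. (S1), since by Jensen's inequality the mean of $\theta(|z|^2)$ in orbital $k$ is at least $\theta(k+1)\ge\theta(k)/4$.

Let $\bar F_l=2^{-l}\sum_k\binom lkF_l(k)$, and write $\Delta^2$ for the forward second difference. Let $\mathbb E$ denote the average over $k$ with weights $2^{2-l}\binom{l-2}k$. For $k_*=\min(k,l-2-k)$, the exponential tail bound for the binomial distribution gives

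$$\mathbb E(k_*+M)^{-p}\le C_p(l+M)^{-p}.\tag{S8}$$

**Lemma 2.** *Suppose that $l^2\,\mathbb E|\Delta^2F_l|^2\le C(l+M)^{-2}$ for all $l\ge2$. Then $R_l=B_l[F_l]-\bar F_lB_l$ obeys*

$$\sum_lR_l^\dagger R_l\le C(M+K_\theta)/M^2.\tag{S9}$$

*Proof.* The operator $R_l^\dagger$ creates a pair state whose components $v_m$ have even relative angular momentum $m\ge2$. Applying $(\partial_1-\partial_2)^2/2$ to this state and taking the norm gives

$$\sum_mm(m-1)|v_m|^2=\frac{l(l-1)}{16}\,\mathbb E|\Delta^2F_l|^2\le C\frac{\theta(l)}{M^2}.$$

By Cauchy-Schwarz, $M^2\sum_lR_l^\dagger R_l$ is at most the two-body operator with eigenvalues $C\theta(l)(1+m)^{-2}$. By $\theta(l)\le\theta(l-m)$ and Jensen's inequality, this is at most the LLL projection of the pair potential

$$C\,\theta\big(|z+z'|^2/2\big)\big(1+|z-z'|^2/2\big)^{-2}.$$

The integral of this potential over $z'$ is at most $C\theta(|z|^2)$. This is immediate for the region $|z+z'|\ge|z|$. In the remaining region $|z-z'|\ge|z|$, so the contribution is at most $C\min\{1,M(1+|z|^2)^{-2}\}\le C\theta(|z|^2)$. The last bound in Eq. (S1), together with Eq. (S7), completes the proof. ∎

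## III. Energy gap in the presence of pinning

A pinned gap for fermions on the sphere appears in Ref. [10]. Here we use a counting argument.

Let $s(x)=x^{-1/2}$ for $x\ge M$, continued by its tangent line for $0\le x<M$. The numbers $\tau_k=1/[\sqrt k\,s(k)]$, $k\ge1$, lie in $[1,\sqrt M]$ and equal $1$ for $k\ge M$. Let $\mathcal T$ act on every atom by $|k\rangle\mapsto\tau_k|k-1\rangle$ and $|0\rangle\mapsto0$. It lowers $L$ by $N$.

Let $f$ be a zero mode of $K$. It has at most one atom in orbital $0$, so

$$\|\mathcal Tf\|^2\ge\|f\|^2-\|b_0f\|^2.\tag{S10}$$

Take $F_l(k)=(l+M)s(k+1)s(l-k+1)\ge1$. From $b_k\mathcal T=\tau_{k+1}\mathcal Tb_{k+1}$ and $B_{l+2}f=0$, we obtain

$$B_l[F_l]\mathcal Tf=-\frac{(l+M)\,2^{(1-l)/2}}{\sqrt{(l+1)(l+2)}}\,\mathcal Tb_{l+2}b_0f.$$

Annihilation operators preserve zero modes. On zero modes, the occupation bound in the proof of Theorem 2 gives $\|b_k\|^2\le k+1$ and $\|\mathcal T\|\le M^{M/2}$. Thus

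$$\sum_l\|B_l[F_l]\mathcal Tf\|^2\le C_M\|b_0f\|^2,$$

with $C_M$ independent of $N$.

Next, $|s^{(j)}(x)|\le C(x+M)^{-j-1/2}$ for $j\le2$, so $|\Delta^2F_l|\le C(l+M)(k_*+M)^{-3}$. By Eq. (S8), Lemma 2 applies. Since $\bar F_l\ge1$,

$$\langle K\rangle_{\mathcal Tf}\le2C_M\|b_0f\|^2+\frac CM\|\mathcal Tf\|^2+\frac C{M^2}\langle K\rangle_{\mathcal Tf}.$$

Fix $M$ large and then $c_0$ small. With Eq. (S10), every nonzero zero mode satisfying $\|b_0f\|^2\le c_0\|f\|^2$ then has $\mathcal Tf\ne0$ and $\langle K\rangle_{\mathcal Tf}<\gamma\|\mathcal Tf\|^2$. By Lemma 1, $\Pi_Z\mathcal Tf\ne0$.

Let $Z_L$ be the finite-dimensional space of zero modes at angular momentum $L$. We have shown that $\Pi_Z\nu_0\Pi_Z$ has at most $\dim Z_{L-N}$ eigenvalues $\le c_0$ on $Z_L$. Its kernel, $(\prod_iz_i)Z_{L-N}$, already has this dimension. Hence all its nonzero eigenvalues exceed $c_0$.

Finally, let $\pi_0\le\nu_0$ be the projector onto $\nu_0\ge1$. It agrees with $\nu_0$ on zero modes. For any LLL state $f$,

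$$\sqrt{c_0}\,\|(\Pi_Z-\Pi_0)f\|\le\|\pi_0\Pi_Zf\|\le\|\pi_0f\|+\|(1-\Pi_Z)f\|.$$

Together with Lemma 1, this proves Eq. (9). ∎

## IV. Energy cost of compressing the cloud

We adapt an idea from Ref. [10]: remove an interacting pair, and then partially empty its neighborhood.

Consider $G=K+(c/N)[L-\hat N(\hat N-1)]$ on the sectors with particle number $\hat N\le N$. Equation (10) follows if $G\ge0$. Suppose instead that its lowest eigenvalue is negative. Let $f$ be a normalized ground state that also diagonalizes $K$, $L$ and $\hat N$. Then $L<N^2$. Moreover, $Kf=Ef$ with $E>0$, since $G\ge0$ on zero modes.

Define a loss channel that transmits orbital $k$ with amplitude $t_k=1-\theta(k)$. In normal-ordered operators it replaces $b_k$ by $t_kb_k$. It therefore replaces $B_l$ by $B_l[F_l]$, where $0\le F_l(k)=t_kt_{l-k}\le1-\theta(l)$. Convexity of the squared norm gives

$$B_l[F_l]^\dagger B_l[F_l]\le\bar F_lB_l^\dagger B_l+\frac{R_l^\dagger R_l}{1-\bar F_l}.$$

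Since $|\Delta^2F_l|\le CM^2(k_*+M)^{-4}$, Lemma 2 applies to $F_l/\sqrt{\theta(l)}$. The channel thus changes $K$ by at most

$$-K_\theta+C(M+K_\theta)/M^2.\tag{S11}$$

By Eq. (S7), it removes at most $C(M+K_\theta)$ atoms on average.

We also need its effect on the angular momentum about an arbitrary center. For one atom this operator is $D^\dagger D$, with $D=\partial_z+{\rm const}$. For $\hat t={\rm diag}(t_k)$, write $D\hat t=\hat tD+[\partial_z,\hat t]$. Since $k(t_k-t_{k-1})^2\le C\theta(k)$,

$$\hat tD^\dagger D\hat t\le(1+1/N)D^\dagger D+CN\,{\rm diag}\,\theta(k).\tag{S12}$$

Now apply the channel, centered at $\alpha$, to $B^\alpha f$, and integrate with $d\alpha/E$. This gives a normalized mixed state. Put

$$X=E^{-1}\int\langle K_\theta^\alpha\rangle_{B^\alpha f}\,d\alpha,$$

where the translated operator satisfies $K_\theta^\alpha\ge h(\alpha)$.

By Lemma 1, removing the pair changes $\langle K\rangle$ by at most $-\gamma+5X/24$. It does not increase $\langle L\rangle$. By Eqs. (S7) and (S12), the channel increases $\langle L\rangle$ by at most $CN(M+X)$. Each lost atom lowers $\hat N(\hat N-1)$ by at most $2N$. Including Eq. (S11), the total change in $\langle G\rangle$ is at most

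$$-\gamma-\tfrac{19}{24}X+C(M^{-2}+c)(M+X).$$

This is negative if we choose $M$ large and then $c$ small, independently of $N$. That contradicts the minimality of $f$. ∎

## V. Snapshot observable

We now work in the full Gaussian $L^2$ space, with LLL projector $\Pi$. Here $\bar\partial_i^\dagger=\bar z_i-\partial_i$ and $[\bar\partial_i,\bar\partial_j^\dagger]=\delta_{ij}$. The form $T(u)=\sum_i\|\bar\partial_iu\|^2$ measures the total Landau-level index.

**Lemma 3.** *Let $u$ be symmetric, Lipschitz and compactly supported, and suppose that it vanishes where $d\le\delta$. Then*

$$\|(1-\Pi_0)u\|^2\le C\lambda\,T(u).$$

*Proof.* We have $\|(1-\Pi)u\|^2\le T(u)$. By Eq. (9), it remains to bound $\langle\nu_0\rangle_{\Pi u}$ and the norm of $y=(\Pi-\Pi_Z)u$.

If $u$ vanishes near $x=0$, integration by parts gives

$$\int u\,e^{-|x|^2}d^2x=\int\frac{\bar\partial_xu}x\,e^{-|x|^2}d^2x.\tag{S13}$$

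Taking $x=z_i$, applying Cauchy-Schwarz on $|z_i|\ge\delta$, and summing over $i$ gives $\langle\nu_0\rangle_{\Pi u}\le C\lambda T(u)$.

For $y$, put $Q=K^{-1}y$ and $Q_{ij}=P_{ij}Q$. The function $Q_{ij}$ does not depend on the relative coordinate $x=z_{ij}/\sqrt2$. Applying Eq. (S13) in that coordinate gives

$$\|y\|^2=\sum_{i<j}\langle Q_{ij},u\rangle=\sum_i\langle Y_i,\bar\partial_iu\rangle,\qquad Y_i=\sum_{j\ne i}\frac{Q_{ij}\mathbf 1_{|z_{ij}|\ge\delta}}{\bar z_{ij}}.$$

Pointwise,

$$|Y_i|^2\le\sum_{j\ne i}\frac{e^{|z_{ij}|^2/4}\,\mathbf 1_{|z_{ij}|\ge\delta}}{|z_{ij}|^2}\,|Q_{ij}|^2\Big(1+\sum_{k\ne i,j}e^{-|z_{ik}|^2/4}\Big).$$

At fixed $z_i,z_j$, the function $Q_{ij}$ is an LLL state of the other atoms. By Eq. (S1), the last sum is bounded in expectation by $4(1+K)$, with $K$ acting on those atoms. The integral over $z_{ij}$, whose Gaussian weight is $e^{-|z_{ij}|^2/2}$, contributes at most $C\lambda$. Lemma 1 then gives

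$$\sum_i\|Y_i\|^2\le C\lambda\Big\langle K+\sum_lB_l^\dagger KB_l\Big\rangle_Q\le C\lambda\|KQ\|^2=C\lambda\|y\|^2.$$

Hence $\|y\|^2\le C\lambda T(u)$. ∎

*Proof of Theorem 1(i).* By linearity, it suffices to consider a normalized pure state $f$. Let $P$ be its probability of an irregular snapshot.

Define a cutoff $\chi=\chi_1\chi_2$ with values in $[0,1]$. The factor $\chi_1$ falls linearly from $1$ to $0$ as $w$ goes from $\Lambda$ to $2\Lambda$. The factor $\chi_2$ rises linearly from $0$ to $1$ as $d$ goes from $\delta$ to $2\delta$. The support of $\chi$ is compact, because $\sum_i|\xi_i|^2\ge\sum_i|z_i|^2-2N^2$.

On this support, the $k$th nearest neighbor of an atom is at distance at least $c\delta\sqrt k$. Therefore $\sum_j|z_{ij}|^{-2}\le C\delta^{-2}\ln N\le C\Lambda$. The symmetric matrix $\partial_j\xi_i$ thus has absolute row sums, and hence norm, at most $C\Lambda$. Since $\partial_jw=\xi_j+\sum_i\bar\xi_i\partial_j\xi_i$ and $\sum_i|\xi_i|^2\le3\Lambda$, we obtain

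$$\sum_j|\partial_jw|^2\le C\Lambda^3,\qquad\sum_j|\partial_j\chi|^2\le C\Lambda.\tag{S14}$$

Let $\tilde f=\Psi\,\overline{(f/\Psi)}$, so that $|\tilde f|=|f|$. The factor $\overline{f/\Psi}$ is antiholomorphic on the support of $\chi$, and $\bar\partial_i^\dagger\Psi=\xi_i\Psi$. Consequently,

$$\bar\partial_i^\dagger(\chi\tilde f)=(\chi\xi_i-\partial_i\chi)\tilde f.$$

The commutation relation now expresses the kinetic energy as a snapshot average:

$$0\le T(\chi\tilde f)=\Big\langle\sum_i|\chi\xi_i-\partial_i\chi|^2-N\chi^2\Big\rangle_f\le\langle w\mathbf 1_{\rm reg}\rangle_f+C_1\Lambda P.\tag{S15}$$

Since $f$ is holomorphic, Eq. (S14) also gives $T(\chi f)\le C\Lambda P$.

Multiplication by $\chi$ changes either $f$ or $\tilde f$ by at most $\sqrt P$ in norm. Lemma 3 therefore yields

$$\|(1-\Pi_0)f\|^2+\|(1-\Pi_0)\tilde f\|^2\le C_2\lambda\,[T(\chi\tilde f)+\Lambda P].\tag{S16}$$

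The antiunitary map $f\mapsto\tilde f$ sends $L$ to $2N^2-L$. The weight of $f$ at $L>N^2$ thus equals the weight of $\tilde f$ at $L<N^2$, which is at most $\|(1-\Pi_0)\tilde f\|^2$. By Eq. (4), the left side of Eq. (S16) bounds $1-\mathcal F$.

Choose $A\ge\max(C_1+1,C_2)$. Equations (6) and (S15) give

$$\langle W\rangle\ge A\lambda\big[T(\chi\tilde f)+\Lambda P+\langle w^2\mathbf 1_{\rm reg}\rangle/\Lambda\big]\ge1-\mathcal F.$$

Regular snapshots have $|w|\le\Lambda$. Hence

$$\langle W^2\rangle\le C\lambda^2\big[\langle w^2\mathbf 1_{\rm reg}\rangle+\Lambda^2P\big]\le C\lambda\Lambda\langle W\rangle.\qquad∎$$

*Proof of Theorem 1(ii).* Any zero mode $f$ obeys $\|b(z)f\|\le\|f\|$ by Eq. (S1). If $f$ vanishes to order $n$ at $z_0$ in each variable, a magnetic translation and the Schwarz lemma improve this to

$$\|b(z)f\|^2\le C\min(1,|z-z_0|^{2n})\|f\|^2.\tag{S17}$$

The state $b(z)f$ has the same properties, so the two-point density is bounded by the product of two such factors.

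We apply Eq. (S17) to $\Psi$ with $n=1$ at the origin. We also apply it, at fixed $z_i$, to the other atoms with $n=2$ at $z_i$. This gives

$$\begin{gathered}{\rm Prob}(d<2\delta)\le C(\delta^4+N\delta^6)\le C\delta^4,\\ \Big\langle\sum_i\frac{\mathbf 1_{|z_i|\ge\delta}}{|z_i|^4}\Big\rangle\le C\lambda,\qquad\Big\langle\Big(\sum_{j\ne i}|z_{ij}|^{-2}\Big)^2\Big\rangle\le C\ln^2N.\end{gathered}\tag{S18}$$

In the last estimate, atoms farther away than $\sqrt N$ contribute at most $1$ to the sum.

Put $\eta=\chi_2^2$ and $\Xi_i=\eta\bar\xi_i\Psi$. Since $\partial_i\bar\xi_i=1$ on the support of $\eta$,

$$\eta w\Psi=\sum_i\bar\partial_i^\dagger\Xi_i+\sum_i\bar\xi_i(\partial_i\eta)\Psi.$$

The commutation relation implies $\|\sum_i\bar\partial_i^\dagger\Xi_i\|^2\le\sum_i\|\Xi_i\|^2+\sum_{ij}\|\bar\partial_j\Xi_i\|^2$. It also gives $\langle|\xi_i|^2\rangle=\|\bar\partial_i^\dagger\Psi\|^2=1$, so that $\langle w\rangle=0$. Thus

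$$\langle\eta^2w^2\rangle\le C\Big[N+\Big\langle\eta^2\sum_{ij}|\partial_j\xi_i|^2\Big\rangle+\Big\langle(w+N)\sum_j|\partial_j\eta|^2\Big\rangle\Big].$$

The second term is at most $CN\lambda^2$ by Eq. (S18). For the third, use $\sum_j|\partial_j\eta|^2\le C\eta\,\delta^{-2}\mathbf 1_{d<2\delta}$. Cauchy-Schwarz and Eq. (S18) then bound it by $C(\langle\eta^2w^2\rangle^{1/2}+1)$. It follows that $\langle\eta^2w^2\rangle\le CN\lambda^2$.

Markov's inequality gives $P\le C\delta^4+CN\lambda^2/\Lambda^2\le CN\delta^4$. Finally, $\langle w\rangle=0$ and $w\ge-N$ imply $\langle w\mathbf 1_{\rm reg}\rangle\le NP$. Inserting these bounds in Eq. (6) gives $\langle W\rangle\le CN\lambda^2\delta^2$. ∎

*Proof of Theorem 1(iii).* Write $f=f_1+f_2$ with $f_1=\Pi f$. We have $|W|\le C\lambda\Lambda$, and part (i) gives $\|Wf_1\|^2\le C\lambda\Lambda\langle W\rangle_{f_1}$. Bounding the cross term by Cauchy-Schwarz,

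$$\langle W\rangle_f\ge\tfrac12\langle W\rangle_{f_1}-C\lambda\Lambda p\ge\tfrac12(1-p-\mathcal F)-C\lambda\Lambda p.$$

Mixed states follow by linearity. ∎

## VI. Small-flux limit of the lattice model

In this section, constants may depend on the fixed parameters and on the trial state. The lattice spacing in the coordinate $z$ is $\sigma=\sqrt{\pi\phi}$, and we write $\mathcal L=\ln(1/\phi)$. We identify lattice states with step functions on $\mathbb C^N$ and include the Gaussian in continuum wave functions.

Let $S_{ie}$ be the magnetic hop of atom $i$ in one of the four directions $e$. Equation (15) gives

$$\frac{\mathcal L\,(H+4tN-2\pi\phi tN)}{4\pi\phi t}=\mathcal L(T_\phi+Y)+\kappa\sum_i|z_i|^2,\tag{S19}$$

where $T_\phi=(4\sigma^2)^{-1}\sum_{i,e}(1-S_{ie})-N/2$, and $Y\ge0$ contains the on-site terms. The continuum form of $T_\phi$ is $-\frac14\nabla_A^2-N/2$, whose kernel is the LLL.

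*Band bottom.* We first need a bound of a kind known for Harper's operator [14]. Write the two one-atom hops as $C_j+iX_j$, $j=1,2$, with $C_j$ and $X_j$ Hermitian, and let $A_j=1-C_j$. Their commutation relation gives $\pm i[X_1,X_2]=\tau\{C_1,C_2\}$, where $\tau=\tan\pi\phi$. Therefore

$$H_1\equiv2A_1+2A_2=\sum_j(X_j^2+A_j^2)\ge\tau(2-H_1)+(1-\tau)\sum_jA_j^2.$$

For $\tau\le1$ this gives $H_1\ge2\tau/(1+\tau)$, and so $T_\phi\ge-C\phi$.

*Trial states.* The potential kernel $G\ge0$ of $\mathbb Z^2$ satisfies [15]

$$G(0)=0,\qquad\sum_e[G(x+e)-G(x)]=\delta_{x,0},\qquad G(x)=\frac{\ln|x|}{2\pi}+{\rm const}+O(|x|^{-2}).$$

Let $x_b$ run over the variables $z_i$ and $z_{ij}$, $i<j$. Define

$$J=\prod_b\eta_b,\qquad\eta_b=\frac{4\pi}{\mathcal L}\big[G(x_b/\sigma)+\mu_b\big],$$

with $\mu_b=t/V$ for $z_i$ and $\mu_b=2t/U$ for $z_{ij}$. Then $\eta_b\to1$ for $x_b\ne0$, and $\eta_b\le C(1+|x_b|)$. One hop changes $\eta_b$ by at most $C\sigma/(\mathcal Ld_b)$, where $d_b=|x_b|+\sigma$.

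For a polynomial LLL state $f_0$, the product rule gives

$$T_\phi(Jf_0)=JT_\phi f_0-\frac1{4\sigma^2}\sum_{i,e}(\Delta_{ie}J)\big[f_0+(S_{ie}-1)f_0\big].$$

The first term is $O(\sigma^2)$ with Gaussian decay. In $(\Delta_{ie}J)f_0$, the terms linear in the increments of the $\eta_b$ cancel $YJf_0$ exactly, by the choice of $\mu_b$. For an infinite coupling, $J$ instead vanishes on the forbidden configurations, and we restrict to the allowed ones.

The function $r_\phi=\mathcal L(T_\phi+Y)Jf_0$ therefore satisfies

$$|r_\phi|\le Ce^{-c|z|^2}\Big(1+\sum_b\frac1{d_b}+\sum_{b\ne b'}\frac1{d_bd_{b'}}\Big).$$

Terms with two or more increments carry an extra factor $1/\mathcal L$. Thus, almost everywhere,

$$r_\phi\to r=-\sum_b\nabla\ln|x_b|\cdot\nabla_Af_0.$$

In the coordinate $x=z_i$ or $x=z_{ij}/\sqrt2$, each term acts as $-|x|^{-1}\partial_{|x|}$. Its matrix between normalized LLL orbitals $\varphi_m(x)$ is diagonal, with entries $\pi|\varphi_m(0)|^2=\delta_{m0}$. Hence $\langle r,f\rangle=\langle(K+\nu_0)f_0,f\rangle$ for every LLL state $f$.

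Suppose that lattice states $\psi_\phi$ have bounded $\langle T_\phi\rangle$ and converge in norm to an LLL state $f$. Put $\rho=1+\sum_bd_b^{-1/2}$. Hölder's inequality and the two-dimensional discrete Sobolev inequality, applied to $|\psi_\phi|$, bound $\|\rho\psi_\phi\|$. So $\rho\psi_\phi$ converges weakly.

The singularities of $r_\phi/\rho$ are bounded by $|x_b|^{-1/2}$ and $|x_b|^{-3/4}|x_{b'}|^{-3/4}$, which are locally square integrable. By dominated convergence, $r_\phi/\rho$ converges in norm. Consequently,

$$\langle r_\phi,\psi_\phi\rangle\to\langle(K+\nu_0)f_0,f\rangle.\tag{S20}$$

*Ground states.* Let $E_\phi$ be the lowest eigenvalue of the operator (S19). Let $E_*$ be that of $H_*=K+\nu_0+\kappa(L+N)$. The states $Jf_0$ converge to $f_0$ and have bounded discrete gradients. Taking $f_0$ to be a ground state of $H_*$ and $\psi_\phi=Jf_0$ in Eq. (S20) gives $\limsup E_\phi\le E_*$.

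Now let $\psi_\phi$ be normalized lattice ground states. Since $T_\phi\ge-C\phi$ and $Y\ge0$, they have bounded $\langle\sum_i|z_i|^2\rangle$, and $\langle T_\phi\rangle\to0$. By the discrete Rellich theorem, every sequence has a subsequence along which $\psi_\phi\to f$ in norm and $E_\phi\to E$. Lower semicontinuity of the kinetic energy places $f$ in the LLL.

Testing the eigenvalue equation against $Jf_0$ and using Eq. (S20) gives $\langle H_*f_0,f\rangle=E\langle f_0,f\rangle$ for every polynomial state $f_0$. So $f$ is an eigenstate of $H_*$ with $E\le E_*$, and hence a ground state. Theorem 2 now gives the overlap statements.

Finally, $E_\phi$ is concave in $\kappa$, and $\langle\sum_i|z_i|^2\rangle$ lies between its one-sided derivatives. On $(0,\kappa_N)$ it converges to $\kappa N(N+1)$, so $\langle\sum_i|z_i|^2\rangle\to N(N+1)$.

For $V=0$, omit the pinning factors from $J$ and the term $\nu_0$ from $H_*$. By Eq. (10), the limiting ground state is $\Psi_{\rm L}$ for $\kappa<c/N$, with $c$ universal. The same argument gives $\langle\sum_i|z_i|^2\rangle\to N^2$. Therefore $\mathcal R\to N/(N+1)$, which completes the proof of Theorem 3. ∎
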